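\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lb}{\mathsf{b}}

\begin{document}

\title{On the Modulo-Sum Capacity of an\\ Erasure Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users wish to convey the modulo-sum of their messages over a binary channel that outputs the first input with probability $\eps$, the second input with probability $\eps$, and their modulo-sum otherwise. The receiver knows which case occurred. Khisti, Hern and Narayanan showed that compute-and-forward achieves the rate $1-2\eps$ and that decode-and-forward achieves $1/2$. We prove the upper bound $\max\{1-2\eps,\frac34(1-\eps),\frac12\}$, so the capacity is $1-2\eps$ for $\eps\le 1/5$ and $1/2$ for $\eps\ge 1/3$. The better of the two schemes is not always optimal: a layered code built on repetition beats both for $\sqrt6/2-1<\eps<1/3$. In particular, decode-and-forward is optimal if and only if $\eps\ge1/3$. For $1/5<\eps<1/3$ the capacity remains open, and our bounds differ by at most $1/32$. With strictly causal state feedback we show that the capacity is $1/(1+2\eps)$ for every $\eps$. We also treat lossy reconstruction and a channel with two further states.
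\end{abstract}

\section{Introduction}

A relay or a fusion centre often needs only a function of the messages held by several terminals. It can decode every message and then evaluate the function (decode-and-forward). Alternatively, the terminals can use a common linear code, so that the function is decoded directly (compute-and-forward). The second idea goes back to K\"orner and Marton~\cite{KM} in source coding, and was developed for multiple access channels (MACs) by Nazer and Gastpar~\cite{NG}. It is optimal when the channel adds its inputs. Much less is known when the channel does so only part of the time.

Khisti, Hern and Narayanan~\cite{KHN} introduced a simple model of this kind. The receiver sees the first input alone with probability $\eps$, the second alone with probability $\eps$, and their modulo-sum otherwise. They proved that the modulo-sum capacity $C$ satisfies
\begin{equation}
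\max\Big\{1-2\eps,\frac12\Big\}\le C\le \frac{(1-3\eps)^++2-\eps}{3},
\label{eq:KHN}
\end{equation}
and that with state feedback the capacity lies between $1/(1+2\eps)$ and $1-\eps$. The bounds in~\eqref{eq:KHN} meet only at $\eps=0$ and $\eps=1/2$. Wang, Lin and Huang~\cite{WLH} later tightened the upper bound using the subset entropy inequality of Madiman and Tetali. They deduced that feedback increases the capacity, and they found the best feedback rate within a class of linear hybrid-ARQ schemes.\footnote{We know~\cite{WLH} only through its abstract and therefore do not compare formulas. Our upper bound equals the capacity outside $(1/5,1/3)$, so no other bound can be smaller there.} A companion paper on $K$ users~\cite{WHL} reports that the lower bound in~\eqref{eq:KHN} was still the best known for two users. We are not aware of a later improvement, or of an earlier determination of the capacity at any $0<\eps<1/2$.

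It is natural to ask whether the lower bound in~\eqref{eq:KHN} is the capacity. In the present paper we show that it is for $\eps\le1/5$ and for $\eps\ge1/3$, and that it is not for $\sqrt6/2-1<\eps<1/3$. We also determine the capacity with feedback for all $\eps$. The upper bounds hold for arbitrary codes, linear or not.

Our arguments build on several earlier ideas. The converse in~\cite{KHN} exchanges two sets of channel states in order to expose the input of one user. We make a related exchange one symbol at a time, using the differentiation formula behind the area theorem for erasure channels~\cite{AKB}. Our code has one layer that is decoded in full and one of which only the sum is decoded. Such layering is due to Ahlswede and Han~\cite{AH} for sources and was applied to MACs by Padakandla and Pradhan~\cite{PP}. For multi-letter versions in source coding, see~\cite{TW} and its references. What is new in our code is the use of a short inner code, whose redundant channel outputs carry the fully decoded layer.

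\section{Problem Statement}

We use the model of~\cite{KHN}. The inputs $X,Y$ are binary and the output is
\begin{equation}
Z=\begin{cases} X\oplus Y,& S=0,\\ X,& S=1,\\ Y,& S=2.\end{cases}
\label{eq:model}
\end{equation}
The states are i.i.d.\ and independent of the messages, with $\Pr(S=1)=\Pr(S=2)=\eps\in[0,1/2]$. Throughout we write
\[
\rho=\Pr(S=0)=1-2\eps .
\]

The messages $W_1,W_2$ are independent and uniform on $\F_2^k$. A code of length $n$ and rate $k/n$ consists of two encoders $W_1\mapsto X^n$ and $W_2\mapsto Y^n$, and a decoder that estimates $U=W_1\oplus W_2$ from $(Z^n,S^n)$. The \emph{modulo-sum capacity} $C$ is the supremum of the rates at which the error probability can be made to vanish as $n\to\infty$. The capacity $C_{\rm FB}$ with strictly causal state feedback is defined in the same way, except that $X_i$ and $Y_i$ may also depend on $S^{i-1}$.

We put $D_i=X_i\oplus Y_i$. We let $\cA$, $\cB$ and $\cC$ be the sets of times at which the state is $1$, $2$ and $0$ respectively, so that $Z^n$ consists of $X_\cA$, $Y_\cB$ and $D_\cC$. Logarithms are to base $2$. We often use the fact that $U$ is independent of $W_1$, and also independent of $W_2$.

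\section{Main Results}

\subsection{Lower Bound}

\begin{thm}\label{thm:lb}
The modulo-sum capacity satisfies
\begin{equation}
C\ge R^-=\sup_{m\ge1}R_m,\qquad R_m=\frac12+\frac{(1-2\eps)^m-2\eps^m}{2m}.
\label{eq:lb}
\end{equation}
In particular, $C>\max\{1-2\eps,\frac12\}$ whenever $\eps_*<\eps<1/3$, where $\eps_*=\sqrt6/2-1\approx0.2247$.
\end{thm}

The two known rates are the extreme members of this family, since $R_1=1-2\eps$ and $R_m\to1/2$.

To see where the gain comes from, take $m=2$ and $\eps=1/4$. In a pair of channel uses, user~1 sends $(v_1,v_1\oplus p_1)$ and user~2 sends $(v_2,v_2\oplus p_2)$. With probability $3/8$ the two states agree, and the sum of the two outputs is then $p_1$, $p_2$ or $p_1\oplus p_2$. A MAC code over many pairs therefore lets each user deliver $3/16$ bits per pair through $p_j$. Once $p_1$ and $p_2$ are removed, the receiver learns $v_1\oplus v_2$ unless both states are $1$ or both are $2$. This yields a further $7/8$ bits per pair. The rate is $17/32$, whereas both earlier schemes give $1/2$.

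Repetition is not always the best inner code, so~\eqref{eq:lb} is not a formula for the capacity either.

\begin{prop}\label{prop:nontight}
For every $\eps<1/3$ that is sufficiently close to $1/3$, we have $C>R^-$.
\end{prop}

\subsection{Upper Bound}

\begin{thm}\label{thm:ub}
Every pair of encoders satisfies $I(U;Z^n|S^n)\le nR^+$, where
\begin{equation}
R^+=\max\Big\{1-2\eps,\ \frac34(1-\eps),\ \frac12\Big\}.
\label{eq:ub}
\end{equation}
Consequently $C\le R^+$.
\end{thm}

The three terms of~\eqref{eq:ub} are the largest on $[0,\frac15]$, $[\frac15,\frac13]$ and $[\frac13,\frac12]$ respectively. On the middle interval, $R^+-R_2=\eps(1-2\eps)/4\le1/32$. The two theorems therefore give the following.

\begin{corol}\label{cor:cap}
The modulo-sum capacity is
\[
C=\begin{cases}1-2\eps,& 0\le\eps\le1/5,\\ 1/2,& 1/3\le\eps\le1/2.\end{cases}
\]
For $1/5<\eps<1/3$ we have $C>1/2$ and $R^+-\frac1{32}\le C\le R^+$.
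\end{corol}

The idea of the upper bound is as follows. The output carries at most $n$ bits, and $H(Z^n|U,S^n)$ of them are useless for computing $U$. We bound this waste from below by the entropy of a random subsequence of $Y^n$. For $\eps\ge1/3$ this alone shows that at least half of the output is wasted. For smaller $\eps$ we introduce a parameter $\lambda$, the average uncertainty in $Y_i$ given $U$ and the outputs at all other times. If $\lambda$ is small, then $U$ and the output reveal most of both messages, and the rate cannot be much above $1/2$. If $\lambda$ is large, then the outputs at which $Y_i$ is seen alone say little about $U$.

\subsection{Causal State Feedback}

\begin{thm}\label{thm:fb}
For all $0\le\eps\le1/2$,
\[
C_{\rm FB}=\frac{1}{1+2\eps}.
\]
\end{thm}

This rate is achieved by the two-phase protocol of~\cite{KHN}. Our contribution is the converse.

\subsection{Numerical Comparisons}

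Table~\ref{tab:comp} compares our bounds with~\eqref{eq:KHN}. The upper bound $R^+$ is strictly below that of~\eqref{eq:KHN} for all $0<\eps<1/2$. It is also strictly below $C_{\rm FB}$ in this range, in agreement with~\cite{WLH}.

\begin{table}[h]
\centering
\caption{Bounds without feedback, and the capacity with feedback}
\label{tab:comp}
\begin{tabular}{c|cccc|c}
$\eps$ & lower bound of~\cite{KHN} & $R^-$ & $R^+$ & upper bound of~\cite{KHN} & $C_{\rm FB}$\\ \hline
$0.10$ & $0.8000$ & $0.8000$ & $0.8000$ & $0.8667$ & $0.8333$\\
$0.20$ & $0.6000$ & $0.6000$ & $0.6000$ & $0.7333$ & $0.7143$\\
$0.25$ & $0.5000$ & $0.5313$ & $0.5625$ & $0.6667$ & $0.6667$\\
$0.30$ & $0.5000$ & $0.5017$ & $0.5250$ & $0.6000$ & $0.6250$\\
$1/3$  & $0.5000$ & $0.5000$ & $0.5000$ & $0.5556$ & $0.6000$\\
$0.40$ & $0.5000$ & $0.5000$ & $0.5000$ & $0.5333$ & $0.5556$
\end{tabular}
\end{table}

\subsection{Lossy Reconstruction}

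Suppose that the channel is used $n=\beta k$ times and that the receiver may erase bits of $U$ but may not get them wrong. The distortion $\Delta$ is the expected fraction of erased bits. It is shown in~\cite{KHN} that $\Delta=(1-\beta\max\{1-2\eps,\frac12\})^+$ is achievable. Since Theorem~\ref{thm:ub} does not assume that $U$ is decoded, it applies here as well.

\begin{corol}\label{cor:lossy}
Every achievable distortion satisfies $\Delta\ge(1-\beta R^+)^+$. For $\eps\le1/5$ and for $\eps\ge1/3$, this is the optimal distortion for every $\beta$.
\end{corol}

\subsection{Extended Multiple Access Channel}

The extended model of~\cite{KHN} has two further states. In state $3$ the receiver sees $(X,Y)$, and in state $4$ it sees nothing. The states $0,1,2,3,4$ have probabilities $\delta\rho,\ \delta\eps,\ \delta\eps,\ \gamma$ and $e=1-\delta-\gamma$, where we assume $\delta>0$.

\begin{prop}\label{prop:ext}
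For the extended channel,
\begin{equation}
\gamma+\frac\delta2+\sup_{m\ge1}\frac{(\delta\rho+e)^m-2(\delta\eps+e)^m+e^m}{2m}\ \le\ C\ \le\ \gamma+\delta R^+ .
\label{eq:ext}
\end{equation}
The bounds coincide for $\eps\le1/5$ and for $\eps\ge1/3$, and $C=\gamma+\delta/2$ if and only if $\eps\ge1/3$. With feedback,
\begin{equation}
C_{\rm FB}=\frac{(\delta+\gamma)(\delta+2\gamma)}{\delta+2\gamma+2\delta\eps}.
\label{eq:extfb}
\end{equation}
\end{prop}

For example, suppose that each input is erased independently with probability $p$ and that the receiver sees the sum of the surviving inputs. Then $\gamma=0$, $\delta=1-p^2$ and $\eps=p/(1+p)$. The capacity is $(1-p)^2$ for $p\le1/4$ and $(1-p^2)/2$ for $p\ge1/2$.

\section{Lower Bound: Proof of Theorem~\ref{thm:lb} and Prop.~\ref{prop:nontight}}
\label{sec:lb}

\subsection{Layering over an Inner Code}

Fix a linear map $f:\F_2^a\to\F_2^m$, which we call the inner code. For a state pattern $s^m$, let $\cN(s^m)$ be the space of pairs $(v_1,v_2)\in\F_2^a\times\F_2^a$ for which the inputs $f(v_1),f(v_2)$ produce the all-zero output. Define
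\[
\cK(s^m)=\{v_1\oplus v_2:(v_1,v_2)\in\cN(s^m)\},\qquad
\psi(s^m)=\dim\cN(s^m)-2\dim\cK(s^m).
\]

\begin{lemma}\label{lem:layer}
For every inner code, $C\ge\frac12+\frac{1}{2m}E[\psi(S^m)]$.
\end{lemma}

\begin{proof}
Let $P_1,P_2\in\F_2^m$ and $V_1,V_2\in\F_2^a$ be independent and uniform. In a block of $m$ channel uses, send
\[
X^m=P_1\oplus f(V_1),\qquad Y^m=P_2\oplus f(V_2),
\]
and let $T=(Z^m,S^m)$. The inputs are independent and uniform, so $H(Z^m|S^m)=m$. By the rank-nullity theorem, $H(Z^m|P_1,P_2,S^m)=2a-E[\dim\cN]$. Put
\[
r_1=\tfrac12I(P_1,P_2;T)=\tfrac12\big(m-2a+E[\dim\cN]\big),\qquad r_2=a-E[\dim\cK].
\]
Both are nonnegative and $r_1+r_2=(m+E[\psi])/2$. It thus suffices to approach $r_1+r_2$ bits per block.

We code over $L$ blocks. Fix $\eta>0$ and split each message as $W_j=(W_j',W_j'')$, with lengths $k_1=\lfloor L(r_1-\eta)^+\rfloor$ and $k_2=\lfloor L(r_2-\eta)^+\rfloor$. User $j$ maps $W_j'$ to $P_j^L$ using its own i.i.d.\ uniform random codebook, and sets
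\[
V_j^L=W_j''M\oplus Q_j .
\]
Here $M$ is a uniform $k_2\times aL$ binary matrix common to both users, and $Q_1,Q_2$ are uniform dithers. All these random choices are independent, and they are known to the receiver.

\emph{First layer.} Because of the dithers, $(V_1^L,V_2^L)$ is i.i.d.\ uniform and independent of the messages and of the first-layer codebooks. A decoder that ignores $M,Q_1,Q_2$ therefore faces the memoryless MAC $(P_1,P_2)\to T$. Since $P_1$ and $P_2$ are independent,
\[
I(P_1;T|P_2)+I(P_2;T|P_1)\ge I(P_1,P_2;T)=2r_1 .
\]
The two terms on the left are equal by symmetry, so each is at least $r_1$. By the random coding theorem for the MAC~\cite[Ch.~15]{CT}, the receiver recovers $W_1'$ and $W_2'$ with probability tending to one.

\emph{Second layer.} After removing $P_1^L$ and $P_2^L$, the receiver knows $V_1\oplus V_2$ modulo $\cK(S^m)$ in each block. It therefore knows $(W_1''\oplus W_2'')M$ modulo the direct sum $\cK^*$ of these $L$ subspaces. By the law of large numbers, $\cK^*$ has codimension at least $L(r_2-\eta/2)$ with probability tending to one. For each nonzero $w\in\F_2^{k_2}$, the vector $wM$ is uniform and independent of $\cK^*$. Given such a $\cK^*$, the probability that $wM\in\cK^*$ for some $w\ne0$ is at most $(2^{k_2}-1)2^{-L(r_2-\eta/2)}$, which tends to zero. Outside this event, $W_1''\oplus W_2''$ is determined.

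The error probability averaged over the random choices tends to zero, so the same holds for some fixed choices. Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Repetition as the Inner Code}

Take $a=1$ and $f(v)=(v,\dots,v)$. Each state that occurs in the block forces one of $v_1\oplus v_2$, $v_1$, $v_2$ to vanish on $\cN$. There are three cases.
\begin{itemize}
\item If two different states occur, then $\cN=\{0\}$ and $\psi=0$.
\item If all states are $0$, then $\dim\cN=1$ and $\dim\cK=0$, so $\psi=1$.
\item If all states are $1$, or all are $2$, then $\dim\cN=\dim\cK=1$, so $\psi=-1$.
\end{itemize}
Hence $E[\psi]=\phi_m$, where $\phi_m=\rho^m-2\eps^m$, and Lemma~\ref{lem:layer} gives~\eqref{eq:lb}.

If $\eps<1/3$, then $\rho>\eps$, so $\phi_m>0$ for large $m$ and $R^->1/2$. Moreover $R_2-(1-2\eps)=(2\eps^2+4\eps-1)/4$, which is positive for $\eps>\eps_*$. This proves Theorem~\ref{thm:lb}.

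\subsection{An Inner Code That Improves on Repetition}

We now prove Prop.~\ref{prop:nontight}. Let $0<\eps<1/3$ and let $m$ maximize $\phi_m/m$. The maximum exists and is positive, because $\phi_m/m\to0$ and some $\phi_m$ is positive. Thus $(\rho/\eps)^m>2$. It follows that $m\to\infty$ as $\eps\uparrow1/3$, and that $m(\rho-\eps)/\eps>\ln2$. By maximality and the identity $\phi_{m+1}=\rho\phi_m+2\eps^m(\rho-\eps)$,
\begin{equation}
\phi_m\ge\tfrac12\phi_{m+1}\ge\eps^m(\rho-\eps)\ge\frac{\eps^{m+1}\ln2}{m}.
\label{eq:phim}
\end{equation}

Consider the inner code of length $2m-1$ that sends one bit $m-1$ times, then a second bit $m-1$ times, and finally their sum. For $j=1,2$, let $\psi_j$ be the value of $\psi$ for the length-$m$ repetition code, evaluated on the states of the $j$th group together with the last position.

If the states in the second group are not all equal, the second bit of each user vanishes on $\cN$. Then $\psi=\psi_1$ and $\psi_2=0$. The same holds with the groups exchanged. So $\psi=\psi_1+\psi_2$ unless the states are constant on each group, which has probability at most $(3\rho^{m-1})^2$. In all cases $\psi\ge-\dim\cK\ge-2$ and $\psi_1+\psi_2\le2$. Therefore
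\[
E[\psi]\ge2\phi_m-36\rho^{2m-2}.
\]
This gives $E[\psi]/(2m-1)>\phi_m/m$ as soon as $\phi_m>36m\rho^{2m-2}$. By~\eqref{eq:phim} the last condition holds for $\eps$ close to $1/3$, since $\rho^2/\eps\to1/3$ and $m\to\infty$. Lemma~\ref{lem:layer} then yields $C>R^-$.

\section{Upper Bound: Proof of Theorem~\ref{thm:ub}}
\label{sec:ub}

Fix the encoders and put $J=\frac1nI(U;Z^n|S^n)$. By Fano's inequality, $C\le R^+$ follows once we show that $J\le R^+$.

\subsection{A Family of Observations}

We apply the same encoders to a family of channels. At time $i$, a label $\ell\in\{\lx,\ly,\ld,\lb,\emptyset\}$ selects the observation $O_i(\ell)$, which is $X_i$, $Y_i$, $D_i$, the pair $(X_i,Y_i)$, or a constant, respectively. Let $p=(p_\lx,p_\ly,p_\ld,p_\lb)$ be nonnegative with sum at most one. Draw i.i.d.\ labels $L_1,\dots,L_n$ with these probabilities, independently of the messages, giving the remaining probability to $\emptyset$. Write $O_i=O_i(L_i)$, and let the subscript $\sim\! i$ denote all times other than $i$. Define
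\begin{align*}
G(p)&=\frac1nH(O^n\,|\,U,L^n),\\
g_\ell(p)&=\frac1n\sum_{i=1}^nH\big(O_i(\ell)\,\big|\,U,O_{\sim i},L_{\sim i}\big).
\end{align*}
The channel~\eqref{eq:model} corresponds to the point $q=(\eps,\eps,\rho,0)$. We also put $h(t)=G(0,t,0,0)$. Since $Y^n$ is independent of $U$, the quantity $nh(t)$ is the average entropy of a subsequence of $Y^n$ in which each position is kept independently with probability $t$.

We say that $p'$ \emph{refines} $p$ if it is obtained from $p$ by moving probability from $\emptyset$ to other labels, or from other labels to $\lb$, or both.

\begin{lemma}\label{lem:G}
The function $G$ is a polynomial, and the following hold.
\begin{enumerate}
\item[(a)] $\partial G/\partial p_\ell=g_\ell$ for $\ell\in\{\lx,\ly,\ld,\lb\}$.
\item[(b)] $0\le g_\ly\le1$, \ $g_\ly\le g_\lx+g_\ld$, \ and \ $g_\lb\le g_\ld+g_\ly$.
\item[(c)] If $p'$ refines $p$, then $G(p')\ge G(p)$ and $g_\ly(p')\le g_\ly(p)$.
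\end{enumerate}
\end{lemma}

\begin{proof}
Allow each time $i$ its own label distribution $p^{(i)}$. The entropy is an average over label patterns, so it is a polynomial in these distributions. For each $i$, the chain rule gives
\[
H(O^n|U,L^n)=H(O_{\sim i}|U,L_{\sim i})+\sum_{\ell\ne\emptyset}p^{(i)}_\ell H\big(O_i(\ell)\,\big|\,U,O_{\sim i},L_{\sim i}\big).
\]
None of the entropies on the right depends on $p^{(i)}$. Differentiating in $p^{(i)}_\ell$ and summing over $i$ proves (a).

Part (b) holds because $Y_i$ is binary and any two of $X_i,Y_i,D_i$ determine the third.

For (c), couple the labels so that at every time the observation under $p$ is a function of the observation under $p'$. Both inequalities hold for each pair of label patterns, and hence on average.
\end{proof}

\subsection{Exchanging Observations}

Seeing $X_i$ with probability $\mu$ and $D_i$ with probability $\mu$ yields at least as much entropy as seeing $Y_i$ with probability $\mu$. More precisely, we have the following.

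\begin{lemma}\label{lem:exchange}
For every $p$,
\[
G(p)\ge h\big(p_\ly+p_\lb+\min\{p_\lx,p_\ld\}\big).
\]
\end{lemma}

\begin{proof}
Let $\mu=\min\{p_\lx,p_\ld\}$. Along the path $(p_\lx-\tau,\,p_\ly+\tau,\,p_\ld-\tau,\,p_\lb)$, $0\le\tau\le\mu$, the derivative of $G$ is $g_\ly-g_\lx-g_\ld\le0$. The endpoint of the path refines $(0,p_\ly+p_\lb+\mu,0,0)$, so Lemma~\ref{lem:G}(c) completes the proof.
\end{proof}

Now define
\[
\lambda=g_\ly(q)\in[0,1].
\]
For $0\le b\le\eps$, the point $q$ refines $(\eps,b,\rho,0)$, so $g_\ly\ge\lambda$ at the latter point. Integrating over the second coordinate gives
\begin{equation}
G(\eps,b,\rho,0)\le G(q)-(\eps-b)\lambda,\qquad 0\le b\le\eps.
\label{eq:down}
\end{equation}

\begin{lemma}\label{lem:tangent}
If $\eps\le1/3$, then
\begin{equation}
h(t)\le G(q)+(t-2\eps)\lambda\qquad\text{for }\eps\le t\le1-\eps .
\label{eq:tangent}
\end{equation}
\end{lemma}

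\begin{proof}
First let $t\le2\eps$. Since $\rho\ge\eps$, Lemma~\ref{lem:exchange} gives $h(t)\le G(\eps,t-\eps,\rho,0)$. Now apply~\eqref{eq:down} with $b=t-\eps$.

Next let $t\ge2\eps$, and follow the path $(\eps,\eps,\rho-\tau,\tau)$ for $0\le\tau\le t-2\eps$. Every point of it refines $q$, so the derivative of $G$ along it is $g_\lb-g_\ld\le g_\ly\le\lambda$. The value of $G$ at the endpoint is thus at most $G(q)+(t-2\eps)\lambda$. The third coordinate of the endpoint is $1-t\ge\eps$. By Lemma~\ref{lem:exchange}, this value is at least $h(\eps+(t-2\eps)+\eps)=h(t)$.
\end{proof}

\subsection{Three Bounds on the Rate}

\begin{lemma}\label{lem:three}
For all $0\le\eps\le1/2$,
\begin{align}
J&\le1-G(q),\label{eq:J1}\\
J&\le h(1-\eps),\label{eq:J2}\\
J&\le h(1-2\eps)+\eps(1-\lambda).\label{eq:J3}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $nJ=H(Z^n|S^n)-nG(q)$ and $H(Z^n|S^n)\le n$.

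Given $S^n$, the output is a function of $(W_1,Y_{\cB\cup\cC})$. Since $W_1$ is independent of $U$,
\[
nJ\le I(U;Y_{\cB\cup\cC}\,|\,W_1,S^n)\le H(Y_{\cB\cup\cC}\,|\,S^n)=nh(1-\eps),
\]
which is~\eqref{eq:J2}.

For the third bound, write
\[
nJ=I(U;X_\cA,D_\cC\,|\,S^n)+I(U;Y_\cB\,|\,X_\cA,D_\cC,S^n).
\]
The pair $(X_\cA,D_\cC)$ is a function of $(W_1,Y_\cC,S^n)$. By the argument just used, the first term is at most $H(Y_\cC|S^n)=nh(1-2\eps)$. The second term is at most
\[
E|\cB|-H(Y_\cB\,|\,U,X_\cA,D_\cC,S^n)=n\eps-n\big[G(q)-G(\eps,0,\rho,0)\big].
\]
By~\eqref{eq:down} with $b=0$, this is at most $n\eps(1-\lambda)$.
\end{proof}

\subsection{Case: $1/3\le\eps\le1/2$}

Here $\rho\le\eps$. Lemma~\ref{lem:exchange} and~\eqref{eq:J2} give
\[
G(q)\ge h(\eps+\rho)=h(1-\eps)\ge J .
\]
Together with~\eqref{eq:J1}, this yields $J\le1/2$.

\subsection{Case: $0\le\eps<1/3$}

Both $t=1-\eps$ and $t=1-2\eps$ lie in the range of~\eqref{eq:tangent}. We add~\eqref{eq:J1} to each of~\eqref{eq:J2} and~\eqref{eq:J3}, and then apply~\eqref{eq:tangent}. The term $G(q)$ cancels, leaving
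\begin{align}
2J&\le1+(1-3\eps)\lambda,\label{eq:A}\\
2J&\le1+\eps+(1-5\eps)\lambda.\label{eq:B}
\end{align}

If $\eps\le1/5$, then~\eqref{eq:B} and $\lambda\le1$ give $J\le1-2\eps$.

If $1/5<\eps<1/3$, the right side of~\eqref{eq:A} increases with $\lambda$ and that of~\eqref{eq:B} decreases. Both equal $\frac32(1-\eps)$ at $\lambda=1/2$. Whatever the value of $\lambda$, one of them therefore gives $J\le\frac34(1-\eps)$. This completes the proof of Theorem~\ref{thm:ub}.

\section{Feedback: Proof of Theorem~\ref{thm:fb}}
\label{sec:fb}

We first recall the protocol of~\cite{KHN}. The users send their $k$ bits uncoded. Each then has about $k\eps$ bits at whose positions the receiver saw only the other user's bit, and it knows these positions from the feedback. These bits are delivered with a MAC code at rate close to $1/2$ per user. In all, $k(1+2\eps)+o(k)$ channel uses suffice.

For the converse, the exchange argument of Section~\ref{sec:ub} is not available, because the inputs depend on the states. We proceed in time order instead. Let
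\[
T_i=(U,Z^{i-1},S^{i-1}),\qquad \nu=\sum_{i=1}^nH(X_i\,|\,D_i,T_i)=\sum_{i=1}^nH(Y_i\,|\,D_i,T_i).
\]
The states $(S_i,\dots,S_n)$ are independent of $(X_i,Y_i,T_i)$. The chain rule therefore gives
\begin{align}
H(Z^n|U,S^n)&=\sum_{i=1}^n\big[\eps H(X_i|T_i)+\eps H(Y_i|T_i)+\rho H(D_i|T_i)\big]\ge2\eps\nu,\label{eq:fb1}\\
H(X_\cC\,|\,Z^n,U,S^n)&\le\sum_{i=1}^n\rho\,H(X_i\,|\,D_i,T_i)=\rho\nu.\label{eq:fb2}
\end{align}

Put $nJ=I(U;Z^n|S^n)$ as before. Given $S^n$, the output is a function of $(W_2,X_{\cA\cup\cC})$, and each of $W_2$ and $X^n$ is independent of $U$. Hence
\begin{equation}
nJ\le H(X_{\cA\cup\cC}|S^n)=H(X_{\cA\cup\cC}|U,S^n)\le H(Z^n|U,S^n)+\rho\nu,
\label{eq:fb3}
\end{equation}
where the last step uses~\eqref{eq:fb2} and the fact that $X_\cA$ is part of $Z^n$. Multiply~\eqref{eq:fb3} by $2\eps$, and use~\eqref{eq:fb1} and $2\eps+\rho=1$. This gives
\[
2\eps\,nJ\le H(Z^n|U,S^n)\le n-nJ .
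\]
Thus $J\le1/(1+2\eps)$, and Fano's inequality completes the proof.

\section{Lossy Reconstruction: Proof of Corollary~\ref{cor:lossy}}

The rate-distortion function of a uniform bit under erasure distortion is $1-\Delta$~\cite[Ch.~10]{CT}. If $\hat U$ is the reconstruction, then data processing and Theorem~\ref{thm:ub} give
\[
k(1-\Delta)\le I(U;\hat U)\le I(U;Z^n|S^n)\le\beta kR^+ .
\]
For $\eps\le1/5$ and for $\eps\ge1/3$ we have $R^+=\max\{1-2\eps,\frac12\}$, so this bound meets the distortion achieved in~\cite{KHN}.

\section{Extended Multiple Access Channel: Proof of Prop.~\ref{prop:ext}}

\subsection{Lower Bound}

In the proof of Lemma~\ref{lem:layer}, the only change is that $H(Z^m|S^m)=m(\delta+2\gamma)$. Hence $C\ge\gamma+\delta/2+E[\psi]/(2m)$.

For the repetition code, a block in which every state is $4$ has $\dim\cN=2$ and $\dim\cK=1$, so $\psi=0$. Among the other blocks, $\psi=1$ if all states lie in $\{0,4\}$, and $\psi=-1$ if all lie in $\{1,4\}$ or all lie in $\{2,4\}$. In the remaining cases $\psi=0$. Therefore
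\[
E[\psi]=\big[(\delta\rho+e)^m-e^m\big]-2\big[(\delta\eps+e)^m-e^m\big],
\]
which gives the lower bound in~\eqref{eq:ext}. The rate is $\gamma+\delta(1-2\eps)$ for $m=1$, and it tends to $\gamma+\delta/2$ as $m\to\infty$. If $\eps<1/3$, then $E[\psi]>0$ for large $m$.

\subsection{Upper Bound}

The channel now corresponds to $q=(\delta\eps,\delta\eps,\delta\rho,\gamma)$, and we again put $\lambda=g_\ly(q)$. Lemmas~\ref{lem:G} and~\ref{lem:exchange} do not depend on $q$. The proof of Lemma~\ref{lem:tangent}, applied along the paths $(\delta\eps,\delta b,\delta\rho,\gamma)$ and $(\delta\eps,\delta\eps,\delta(\rho-\tau),\gamma+\delta\tau)$, shows that for $\eps\le1/3$,
\[
h(\gamma+\delta t)\le G(q)+\delta(t-2\eps)\lambda,\qquad\eps\le t\le1-\eps .
\]
In the proof of Lemma~\ref{lem:three}, we group the outputs in state $3$ with those in $\cC$. This gives
\[
J\le\delta+2\gamma-G(q),\qquad J\le h\big(\gamma+\delta(1-\eps)\big),\qquad J\le h(\gamma+\delta\rho)+\delta\eps(1-\lambda).
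\]
For $\eps<1/3$, it follows that~\eqref{eq:A} and~\eqref{eq:B} hold with $(J-\gamma)/\delta$ in place of $J$. For $\eps\ge1/3$, Lemma~\ref{lem:exchange} gives $G(q)\ge h(\gamma+\delta(1-\eps))\ge J$, so $2J\le\delta+2\gamma$. In both cases $J\le\gamma+\delta R^+$.

\subsection{Feedback}

For achievability, the users send their bits uncoded and repeat a bit whenever the state is $4$. This takes about $k/(\delta+\gamma)$ channel uses and leaves about $k\delta\eps/(\delta+\gamma)$ bits for each user to deliver. A MAC code carries these at rate close to $\gamma+\delta/2$ per user. The resulting rate is~\eqref{eq:extfb}.

For the converse, define $\nu$ as in Section~\ref{sec:fb}. Since $H(X_i,Y_i|T_i)\ge H(X_i|D_i,T_i)$, the bounds~\eqref{eq:fb1} and~\eqref{eq:fb3} become
\[
H(Z^n|U,S^n)\ge(2\delta\eps+\gamma)\nu,\qquad nJ\le H(Z^n|U,S^n)+\delta\rho\nu .
\]
Eliminating $\nu$, we obtain
\[
(2\delta\eps+\gamma)\,nJ\le(\delta+\gamma)H(Z^n|U,S^n)\le(\delta+\gamma)\,n(\delta+2\gamma-J).
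\]
Rearranging shows that $J$ is at most the right side of~\eqref{eq:extfb}.

\section{Conclusions}

We have determined the modulo-sum capacity of the erasure MAC for $\eps\le1/5$ and for $\eps\ge1/3$, and for all $\eps$ when the states are fed back. Decoding both messages is optimal exactly when the receiver is no more likely to see the sum than to see a given input alone. For $\eps_*<\eps<1/3$, a layered code does strictly better than both standard schemes.

Two questions remain open. The first is the value of the capacity for $1/5<\eps<1/3$, which we know only to within $1/32$; Prop.~\ref{prop:nontight} shows that repetition alone does not attain it throughout this range. The second is the largest $\eps$ for which compute-and-forward is optimal, which we have placed between $1/5$ and $\sqrt6/2-1$.

\end{document}
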